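\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem*{citedthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb R}
\def\Z{\mathcal Z}
\def\Sm{\mathcal S}
\def\W{\mathcal W}
\def\MK{\mathscr K}
\def\e{\varepsilon}
\def\cvx{\operatorname{Conv}(\R^n)}
\def\convs{\operatorname{Conv}_{sc}(\R^n)}
\def\convf{\operatorname{Conv}(\R^n;\R)}
\def\dom{\operatorname{dom}}
\def\inte{\operatorname{int}}
\def\dist{\operatorname{dist}}
\def\Nor{\operatorname{Nor}}
\newcommand\sn[1]{\langle #1\rangle}
\newcommand\step[1]{\vskip 5pt\textbf{Step #1.}}

\title{\bf The Legendre transform, polarity and invertible valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $n\ge2$, the identity and the Legendre transform are, up to affine terms, the only valuations that map the proper, lower semi-continuous, convex functions on $\R^n$ homeomorphically onto themselves.
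No equivariance, homogeneity, translation law or monotonicity is assumed.
From super-coercive to finite convex functions, only the Legendre transform occurs.
In dimension at least three, the same method characterizes linear maps and polarity among Minkowski valuations on convex bodies.
\end{abstract}

\section{Introduction}
Following the model of Hadwiger's theorem, classification results in valuation theory combine the valuation property with the action of a large group.
Examples are Ludwig's characterizations of the polar body \cite{Lud06,Lud10}, the classifications of real valuations on convex functions \cite{CLM19,CLM24}, and the results on transforms of functions in \cite{LM,HK,Li}.
We show that for the basic dualities of convexity the group is not needed: invertibility already determines them.

Let $\cvx$ be the space of proper, lower semi-continuous, convex functions $u:\R^n\to(-\infty,\infty]$, with the topology of epi-convergence.
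Its subspaces of super-coercive and of finite functions are denoted by $\convs$ and $\convf$.
We write $\vee$ and $\wedge$ for the pointwise maximum and minimum.
A map $\Z$ between two of these spaces is a \emph{valuation} if
\[
\Z(u\vee v)+\Z(u\wedge v)=\Z u+\Z v
\]
whenever $u,v,u\vee v,u\wedge v$ lie in its domain.
The \emph{Legendre transform} $u^*(y)=\sup_x\,(x\cdot y-u(x))$ is a valuation.
The two characterizations of it that are closest to ours are the following.

\begin{citedthm}[Artstein-Avidan and Milman \cite{AM09}]
If a bijection $\Z$ of $\cvx$ and its inverse both reverse the pointwise order, then $\Z u=c\,u^*\circ\phi+a$ with a constant $c>0$, an affine bijection $\phi$ and an affine function $a$.
\end{citedthm}

\begin{citedthm}[Li \cite{Li}]
Let $n\ge3$, and let $\Z$ be a continuous and $\mathrm{SL}(n)$ contravariant valuation from $\convs$ to the real functions on $\R^n$.
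If $\Z$ interchanges, for each $y$, the translation by $y$ and the addition of the linear function $x\mapsto x\cdot y$, then $\Z u=u^*+c$ with a constant $c$.
\end{citedthm}

For convex bodies, the corresponding results are due to B\"or\"oczky and Schneider \cite{BS} and to Ludwig \cite{Lud06,Lud10}.
Further characterizations by order or by additivity are in \cite{Gru,AM07,AM11,Rot}.

Li \cite{Li} points out how far apart these two approaches are.
An order-reversing isomorphism obeys two lattice identities for every pair of functions.
A valuation obeys one identity, and only for the rare pairs whose minimum is convex.
Accordingly, there are very many continuous valuations: on $\convf$ we have $e^u$, convolutions with compactly supported measures, Moreau envelopes, and all sums of these.
It is natural to ask whether the valuation property can nevertheless replace the order in the theorem of Artstein-Avidan and Milman.
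One adjustment is unavoidable.

\vskip5pt
\noindent\textbf{Example.}
The number $m(u)=\min_x\,(u(x)+|x|^2/2)$ is a continuous valuation on $\cvx$, and $m(u^*)=-m(u)$.
Hence $\Z u=u^*+2m(u)$ is a continuous valuation and an involution.
It does not reverse the order, since $\Z(u+t)=\Z u+t$.
\vskip5pt

So the affine term must be allowed to depend on $u$. Our main results say that nothing else happens.

\begin{thm}\label{thm:sc}
Let $n\ge2$. A homeomorphism $\Z:\convs\to\convf$ is a valuation if and only if there are a constant $c>0$, an affine bijection $\phi$ of $\R^n$, and a valuation $a$ with values in the affine functions, such that
\[
\Z u=c\,u^*\circ\phi+a(u)
\]
for every $u\in\convs$.
\end{thm}

\begin{thm}\label{thm:all}
Let $n\ge2$. If a homeomorphism $\Z:\cvx\to\cvx$ is a valuation, then there are $c>0$, an affine bijection $\phi$ of $\R^n$, and affine functions $a(u)$, such that either
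\[
\Z u=c\,u\circ\phi+a(u)\ \text{ for every }u,\qquad\text{or}\qquad \Z u=c\,u^*\circ\phi+a(u)\ \text{ for every }u.
\]
\end{thm}

In particular, this applies to every continuous valuation that is an involution.
We do not assume that $\Z^{-1}$ is a valuation.
The restriction $n\ge2$ is necessary, as $\Z u(y)=u(0)+\int_0^y u'(x)^3\,dx$ is a valuation and a homeomorphism of $\operatorname{Conv}(\R;\R)$.
The two cited theorems are not formal consequences of ours, since the first needs no continuity and the second no invertibility.

Let $\MK^n$ be the space of convex bodies in $\R^n$ and $\MK^n_{(o)}$ the subspace of bodies with the origin in the interior.
A \emph{Minkowski valuation} satisfies $Z(K\cup L)+Z(K\cap L)=ZK+ZL$ whenever $K\cup L$ is convex.
The polar body of $K$ is denoted by $K^*$.

\begin{thm}\label{thm:body}
Let $n\ge3$. If a homeomorphism $Z:\MK_{(o)}^n\to\MK_{(o)}^n$ is a Minkowski valuation, then there is $\phi\in\mathrm{GL}(n)$ such that either $ZK$ is a translate of $\phi K$ for every $K$, or $ZK$ is a translate of $\phi K^*$ for every $K$.
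If a homeomorphism $Z:\MK^n\to\MK^n$ is a Minkowski valuation, then the first alternative holds.
\end{thm}

Notation and auxiliary results are collected in \S\ref{s2} and \S\ref{s3}.
In \S\ref{s4} we trace the kinks of $\Z u$ back to $u$, and find that $\Z$ is a local operator modulo affine functions.
In \S\ref{s5} we show that $\Z$ is induced by a map of contact elements, and that this map is projective.
Theorems \ref{thm:sc} and \ref{thm:all} are proved in \S\ref{s6} and Theorem \ref{thm:body} in \S\ref{s7}.

\section{Preliminaries and Notation}\label{s2}
Until the end of \S\ref{s6}, we assume that $n\ge2$, that each of $X,Y$ is one of the spaces $\cvx$, $\convs$, $\convf$, and that $\Z:X\to Y$ is a valuation and a homeomorphism.
We put $D(u)=\inte\dom\Z u$.

A \emph{contact element} is a triple $(x,t,p)\in\R^n\times\R\times\R^n$, regarded as the point $(x,t)$ together with the hyperplane of slope $p$ through it.
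We say that it lies \emph{over} its \emph{base point} $x$. Set
\[
\Nor u=\{(x,u(x),p):p\in\partial u(x)\},
\]
and let $\Nor u|_U$ be the part of this set over $U$.
If $u$ is differentiable at $x$, we write $u[x]=(x,u(x),\nabla u(x))$.
Two contact elements form a \emph{strict pair} if
\[
t'>t+p\cdot(x'-x)\quad\text{and}\quad t>t'+p'\cdot(x-x').
\]
The \emph{Legendre map} $(x,t,p)\mapsto(p,p\cdot x-t,x)$ preserves strict pairs and sends $\Nor u$ to $\Nor u^*$.

Epi-convergence is metrizable and is written $u_k\to u$. We use the following facts; see \cite[Chapters 7, 11, 12]{RW}, and \cite{CLM20} for the last one.
\begin{enumerate}[(E1)]
\item If $u_k\to u$ and $C\subset\inte\dom u$ is compact, then $C\subset\inte\dom u_k$ for large $k$, and the convergence is uniform on $C$. For finite $u$, epi-convergence is locally uniform convergence.
\item (Attouch) If $u_k\to u$, then every element of $\Nor u$ is a limit of elements of $\Nor u_k$, and every cluster point of such elements lies in $\Nor u$.
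\item (Minty) The map $(x,t,p)\mapsto x+p$ is a homeomorphism of $\Nor u$ onto $\R^n$, and $x,p$ are $1$-Lipschitz functions of $x+p$.
\item The Legendre transform is a homeomorphism of $\cvx$ which exchanges $\convs$ and $\convf$. If $u\wedge v$ is convex, then $(u\wedge v)^*=u^*\vee v^*$ and $(u\vee v)^*=u^*\wedge v^*$.
\end{enumerate}

A \emph{box} around a finite $f\in X$ is a set
\[
\{u\in X: K\subset\inte\dom u,\ |u-f|<\delta\text{ on }K\},
\]
where $K$ is a closed ball and $\delta>0$.
Boxes are open, convex and closed under $\vee$, and they form a neighborhood base at $f$.
We always take $K$ large enough to contain the bounded sets under discussion in its interior.

Let $\Sm$ be the set of super-coercive $C^\infty$ functions on $\R^n$ with positive definite Hessian.
It is convex and invariant under the Legendre transform.
For $f\in\Sm$, let $\Sm_f$ be the set of $u\in\Sm$ for which $u-f$ has compact support.
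Define $R_\e u\in\Sm$ by mollifying the Moreau envelope $\inf_z\,(u(z)+|\cdot-z|^2/2\e)$ at scale $\e$ and adding $\e|\cdot|^2$.
Then $R_\e u$ is continuous in $(\e,u)$, and $R_\e u\to u$ as $\e\to0$, uniformly on compact sets of functions.

Besides the Brouwer degree, invariance of domain and the Poincar\'e--Miranda theorem, we need two classical results.
First, a relatively closed subset of a connected open set in $\R^n$ that contains no nondegenerate continuum is zero-dimensional, and so does not separate this open set \cite[Chapters II and IV]{HW}.
The second is the local fundamental theorem of projective geometry.

\begin{lem}[Shiffman \cite{Shi}; see {\cite[Theorem 2.17]{AFM}}]\label{lem:ft}
Let $G\subset\R^n$, $n\ge2$, be convex with nonempty interior. An injective map $G\to\R^n$ that sends segments to segments is the restriction of a projective transformation.
\end{lem}

\section{Gluing, approximation and related results}\label{s3}
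A \emph{shell} is a set $M=\{r\le|x-x_0|\le s\}$ with $0<r<s$.
Its \emph{sides} $A,A'$ are the sets $\{|x-x_0|\le r\}$ and $\{|x-x_0|\ge s\}$, in either order.
If $u,v\in X$ are finite near $M$ and agree on $M$, then $(u|v)\in X$ denotes the function equal to $u$ on $A\cup M$ and to $v$ on $A'$.

\begin{lem}\label{lem:exch}
Let $N$ be a box, and let $V\subset D(w)$ for all $w\in N$. If $u,v\in N$ agree on $M$, then
\[
\Z(u|v)+\Z(v|u)=\Z u+\Z v\quad\text{on }V.
\]
\end{lem}
\begin{proof}
Let $w=u\vee v$. For $a,b\in\{u,v\}$, the functions $(a|w)$ and $(w|b)$ have minimum $(a|b)$ and maximum $w$.
Thus $\Z(a|b)=\Z(a|w)+\Z(w|b)-\Z w$ on $V$, and the claim follows.
\end{proof}

For a compact set $E\subset\inte\dom u$, let $u^E$ be the supremum of the affine functions that support $u$ at points of $E$.

\begin{lem}\label{lem:glue}
Let $u,v\in X$ be finite near $M$ and agree on $M$, and let $u_k\to u$, $v_k\to v$ in $X$.
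\begin{enumerate}[(i)]
\item If $u=v$ on $A$, then there are $w_k\to v$ with $w_k=u_k$ on $A$ for large $k$.
\item If $u$ is strictly convex in $\inte M$, then there are $w_k\to(u|v)$ with $w_k=u_k$ on $A$ and $w_k=v_k$ on $A'$ for large $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B\subset B'$ be the closed balls bounding $M$, let $w=(u|v)$, and let $\e_k\downarrow0$ sufficiently slowly.
For (i) with $A=B$, take $w_k=u_k^B\vee(w-\e_k)$.
For (i) with $A'=B$, take $u_k^{\partial B'}\vee(w-\e_k)$ on $B'$ and $u_k$ outside.
For (ii) we may assume $A=B$, and we take $u_k^B\vee v_k^{\partial B'}\vee(w-\e_k)$ on $B'$ and $v_k$ outside.

In each case the affine functions used accumulate only at supporting functions of $w$. This gives $w_k\to w$.
In (ii), strict convexity gives $v_k^{\partial B'}<u_k$ on $B$ and $u_k^B<v_k$ on $\partial B'$ for large $k$.
So $w_k$ has the required values.
Where it is defined piecewise, it is convex because it has a supporting affine function at each point of $\partial B'$.
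\end{proof}

\begin{lem}\label{lem:approx}
Let $f,f'\in\Sm$ satisfy $f[x_i]=f'[x_i]$ for $i=1,\dots,k$, where $k\ge0$.
Then $f'$ is a limit of functions in $\Sm_f$ that equal $f$ near each $x_i$. In particular, $\Sm_f$ is dense in $X$.
\end{lem}
\begin{proof}
Take a logarithmic cut-off $0\le\chi\le1$ that vanishes near each $x_i$, equals $1$ outside the $\e$-balls around these points, and satisfies
$|x-x_i||\nabla\chi|+|x-x_i|^2|D^2\chi|\le\e$ in these balls.
The Hessian of $f+\chi(f'-f)$ is $(1-\chi)D^2f+\chi D^2f'+O(\e)$ there.
So we may assume that $f'=f$ near each $x_i$.

Given a large ball $K$, choose a ball $B'$ so large that $f^{\partial B'}<f'$ on $K$. This is possible since $f$ and $f^*$ are super-coercive.
Let $v$ be $f^{\partial B'}$ on $B'$ and $f$ outside.
Then $w=v\vee(f')^K$ equals $f'$ on $K$ and $f$ outside a compact set.
Now mollify $(1-\e)w+\e f$, and restore $f$ near the $x_i$ and near infinity by cut-offs that vary only in the interior of $\{w=f\}$.
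\end{proof}

\begin{lem}\label{lem:def}
Let $f_0\in\Sm$, $f_1\in\Sm_{f_0}$, $f_s=(1-s)f_0+sf_1$ and $S=\operatorname{supp}(f_1-f_0)$.
Let $\mu$ be any map defined near this segment in $\Sm$.
Suppose that for each $s\in[0,1]$ and $x\in S$ there are neighborhoods $N$ of $f_s$ and $U$ of $x$ such that $\mu(u)=\mu(v)$ whenever $u,v\in N\cap\Sm$ agree outside $U$.
Then $\mu(f_0)=\mu(f_1)$.
\end{lem}
\begin{proof}
Fix $s$, cover $S$ by finitely many of the sets $U$, and take a subordinate smooth partition of unity $\chi_1,\dots,\chi_m$.
For small $|\tau|$, the map $\mu$ has the same value at all the functions $f_s+\tau(\chi_1+\dots+\chi_i)(f_1-f_0)$, $0\le i\le m$.
Hence $\mu(f_s)$ is locally constant in $s$.
\end{proof}

For a finite set $\Gamma$ of contact elements, let
\[
E(\Gamma)=\{u\in X:\Gamma\subset\Nor(\Z u-a)\text{ for some affine }a\}.
\]
By (E1) and (E2), this set is relatively closed in the open set of all $u$ such that $\Gamma$ lies over $D(u)$.
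The next lemma is a general position argument of the kind used in infinite-dimensional topology.

\begin{lem}\label{lem:avoid}
Let $f_\tau\in X$ depend continuously on $\tau$ in a $d$-dimensional cube, and let $\Gamma$ lie over $D(f_\tau)$ for all $\tau$.
Suppose that two distinct elements of $\Gamma$ fail to form a strict pair, or that $(|\Gamma|-1)(n+1)>d$.
Then $f_\tau$ is a uniform limit of continuous families in $\Sm\setminus E(\Gamma)$.
\end{lem}
\begin{proof}
Let $g_\tau=R_\e\Z f_\tau$. If $\Gamma$ contains a pair that is not strict, then $\Z^{-1}g_\tau\notin E(\Gamma)$.
Otherwise the base points of $\Gamma$ are distinct.
The values and gradients of a function at these points, modulo those of affine functions, form a vector space of dimension $(|\Gamma|-1)(n+1)>d$.
An arbitrarily small continuous perturbation makes the data of $g_\tau$ avoid the point of this space given by $\Gamma$.
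We realize it by adding fixed cut-offs times small affine functions, which keeps $g_\tau$ in $\Sm$.
Again $\Z^{-1}g_\tau\notin E(\Gamma)$.
In both cases, take $R_\delta\Z^{-1}g_\tau$ with $\delta$ small.
\end{proof}

\section{Locality}\label{s4}
The main result of this section is the following.

\begin{thm}\label{thm:loc}
Let $f\in\Sm$, $y_0\in D(f)$, and let $M$ be a shell.
There are a side $A$ of $M$, a neighborhood $N$ of $f$ and a ball $V$ around $y_0$, such that $\Z u-\Z v$ is affine on $V$ whenever $u,v\in N$ agree on $A\cup M$.
\end{thm}

Fix a box $N_0$ around $f$ and an open ball $V_0$ around $y_0$ on which the functions $\Z u$, $u\in N_0$, are finite and uniformly Lipschitz.
For $u\in N_0$ and $y\in V_0$, we measure the kink of $\Z u$ at $y$ by the seminorm
\[
J_y(u)(e)=(\Z u)'(y;e)+(\Z u)'(y;-e)\le C|e|.
\]
This is the support function of $\partial\Z u(y)-\partial\Z u(y)$.
It is upper semi-continuous in $(u,y)$ and satisfies the identity of Lemma \ref{lem:exch}.
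We write $\sn a$ for the seminorm $e\mapsto|a\cdot e|$.
The kink forced by the restriction of $u$ to a set $A$ is
\[
I_y(u,A)(e)=\inf\{J_y(w)(e):w\in N_0,\ w=u\text{ on }A\}.
\]
In the next two lemmas, $M'\subset M$ is a concentric shell with sides $A,A'$, and we often omit $y$.

\begin{lem}\label{lem:split}
Let $u,w\in N_0$ agree on $A\cup M'$ and be strictly convex in $\inte M'$.
If $\sn b\le J(w)$, then there is $\kappa\in[0,1]$ such that
\[
\kappa\sn b\le J(u)\qquad\text{and}\qquad I(u,A)+(1-\kappa)\sn b\le J(w).
\]
\end{lem}
\begin{proof}
There are supporting affine functions $\ell_0,\ell_1$ of $\Z w$ at $y$ whose slopes differ by $b$. Set
\[
w_k=\Z^{-1}\big((\Z w-\tfrac1k)\vee\ell_0\vee\ell_1\big),\qquad z_k=\Z^{-1}\big((\Z w-\tfrac1k)\vee\ell_0\big).
\]
Then $w_k,z_k\to w$, $J(w_k)=\sn b$ and $J(z_k)=0$.

Take $m$ disjoint concentric shells $M_1,\dots,M_m$ in $\inte M'$.
Two applications of Lemma \ref{lem:glue}(ii) give $u_k^l\to u$ and $w_k^l\to w$ that equal $z_k$ on the middle third of $M_l$, and that equal $u$ and $w_k$, respectively, outside $M_l$.
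Let $\delta_l=J(w_k^l)-J(w_k)$.
For large $k$, we can make the modifications of $w_k$ for any set of indices $l$ simultaneously and stay in $N_0$.
By Lemma \ref{lem:exch}, this changes $J(w_k)$ by the sum of the corresponding $\delta_l$.
Choosing the indices by the sign of $\delta_l(e)$, we get $\sum_l|\delta_l(e)|\le2C|e|$.
So for some $l$ the mean of $|\delta_l|$ over the unit sphere is at most $2C/m$.

Let $(\cdot|\cdot)$ refer to the middle third of this $M_l$, with the first entry on the side of $A$, and put
\[
\alpha_k=J(w_k^l|z_k),\qquad\beta_k=J(z_k|w_k^l),\qquad\gamma_k=J(u_k^l|z_k)\ge I(u,A).
\]
Since $J(z_k)=0$, Lemma \ref{lem:exch} gives
\[
\alpha_k+\beta_k=\sn b+\delta_l,\qquad\alpha_k\le J(w_k^l|u_k^l),\qquad\gamma_k+\beta_k=J(u_k^l|w_k^l).
\]
Let $m\to\infty$, with $k$ growing so fast that $(w_k^l|u_k^l)\to u$ and $(u_k^l|w_k^l)\to w$.
Along a subsequence, the three seminorms have limits $\alpha,\beta,\gamma$ with
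$\alpha+\beta=\sn b$, $\alpha\le J(u)$ and $\gamma+\beta\le J(w)$.
The first relation forces $\alpha=\kappa\sn b$ and $\beta=(1-\kappa)\sn b$.
\end{proof}

\begin{lem}\label{lem:excl}
There is a neighborhood $N$ of $f$ with the following property.
If $y\in V_0$ and $u,u'\in N$ satisfy $J_y(u)=\sn a$ and $J_y(u')=\sn{a'}$ with $a,a'$ linearly independent, then $I_y(u,A)=0$ or $I_y(u',A')=0$.
\end{lem}
\begin{proof}
Cut $M'$ into five shells $M_1,\dots,M_5$, numbered from $A$ to $A'$.
If $N$ is small, Lemma \ref{lem:glue}(ii) with limit $f$ gives $h,h^\circ\in N_0$ such that
\begin{align*}
&h=u\text{ on }A\cup M_1\cup M_2,\qquad h=u'\text{ on }M_4\cup M_5\cup A',\\
&h^\circ=h\text{ on }A\cup A',\qquad h^\circ=f\text{ on }M_2\cup M_3\cup M_4.
\end{align*}
The functions $h_k=(1-\frac1k)h+\frac1kh^\circ$ tend to $h$ and are strictly convex in $\inte M_2$ and $\inte M_4$.
Along a subsequence, $J(h_k)$ tends to the support function $\sigma$ of a symmetric compact convex set $P$, and $\sigma\ge I(u,A)$.
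If $P=\{o\}$ we are done. Otherwise, by symmetry, we may assume $P\not\subset\R a$.

By Lemma \ref{lem:glue}(i), there are $u_k\to u$ that equal $h_k$ on $A\cup M_1$ and on the adjacent half of $M_2$.
Note that $I(u_k,A\cup M_1)\ge I(u,A)$.
Given $b\in P\setminus\R a$, choose $b_k\to b$ with $\sn{b_k}\le J(h_k)$, and apply Lemma \ref{lem:split} to $u_k,h_k$ and this half of $M_2$.
In the limit we get $\kappa\in[0,1]$ with
\[
\kappa\sn b\le\sn a,\qquad I(u,A)+(1-\kappa)\sn b\le\sigma.
\]
The first inequality forces $\kappa=0$.
Since $P\setminus\R a$ is dense in $P$, the supremum of these $\sn b$ is $\sigma$. Hence $I(u,A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Subdivide $M$ by radii $r=r_0<\dots<r_{17}=s$, and let $B_i=\{|x-x_0|\le r_i\}$ and $C_i=\{|x-x_0|\ge r_i\}$.
Choose an open $N\subset N_0$ for which Lemma \ref{lem:excl} holds for all seventeen shells.
If $v=u$ on $B_{i+1}$ and $w=u$ on $C_i$, then $J_y(u)\le J_y(v)+J_y(w)$ by Lemma \ref{lem:exch}. Thus
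\begin{equation}\label{eq:sub}
J_y(u)\le I_y(u,B_{i+1})+I_y(u,C_i).
\end{equation}

\step{i}
Let $\ell$ support $\Z f$ at $y_0$. For $j=1,2$, $y\in V_0$ and a small fixed $\delta>0$, the functions
\[
u_{y,j}=\Z^{-1}\big(\Z f\vee(\ell+\delta+\delta|e_j\cdot(\,\cdot-y)|)\big)
\]
lie in $N$ and depend continuously on $y$. For $y$ near $y_0$ we have $J_y(u_{y,j})=2\delta\sn{e_j}$.

First let $y=y_0$ and $u_j=u_{y_0,j}$. By \eqref{eq:sub}, $I(u_1,B_9)\ne0$ or $I(u_1,C_8)\neq0$.
We treat the first case. In the second, exchange $B_i$ and $C_{17-i}$ throughout.
Lemma \ref{lem:excl} and \eqref{eq:sub}, used alternately, give $I(u_2,C_{10})=0$, $I(u_2,B_{11})\ne0$ and $I(u_1,C_{12})=0$.
So $I_{y_0}(u_j,C_{12})=0$ for both $j$.
By Lemma \ref{lem:glue}(i) and upper semi-continuity, $I_y(u_{y,j},C_{13})(e_j)\to0$ as $y\to y_0$.
Hence $I_y(u_{y,j},B_{14})\ne0$ for $j=1,2$ and all $y$ in a ball $V$ around $y_0$.

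Now let $y\in V$ and $u\in N$, with $J_y(u)=\sn a\ne0$.
One of $e_1,e_2$ is independent of $a$, so $I_y(u,C_{15})=0$. By \eqref{eq:sub},
\begin{equation}\label{eq:forced}
I_y(u,B_{16})=J_y(u).
\end{equation}

\step{ii}
Let $u,v\in N$ agree on $B_{17}$.
Let $g_k$ be the maximum of $\Z u-\frac1k$ and finitely many supporting functions of $\Z u$, chosen so that $g_k$ is piecewise affine on $V$.
Then $u_k=\Z^{-1}g_k\to u$, and Lemma \ref{lem:glue}(i) gives $v_k\to v$ with $v_k=u_k$ on $B_{16}$.
By \eqref{eq:forced}, $J_y(v_k)\ge J_y(u_k)$ at every $y\in V$ where $\partial g_k(y)$ is a segment.

A generic segment in $V$ meets the kinks of $g_k$ only in finitely many such points.
Along it, $\Z v_k-g_k$ is convex between these points, and its derivative has nonnegative jumps at them.
So $\Z v_k-g_k$ is convex on $V$, and hence so is $\Z v-\Z u$.
Exchanging $u$ and $v$ shows that it is affine.
\end{proof}

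\section{The associated contact map}\label{s5}
\subsection{Active points}
Let $f\in\Sm$ and $y\in D(f)$.
A set $U$ is \emph{negligible} for $(f,y)$ if there are neighborhoods $N$ of $f$ in $X$ and $V$ of $y$, such that $\Z u-\Z v$ is affine on $V$ whenever $u,v\in N$ agree outside $U$.
A point $x$ is \emph{active} for $(f,y)$ if it has no negligible neighborhood.
This is a local version of the support of a valuation studied by Knoerr \cite{Kno}.

The set of triples $(f,y,x)$ with $x$ active is relatively closed.
By Theorem \ref{thm:loc}, the complement of each neighborhood of an active point is negligible.
Hence $(f,y)$ has at most one active point.
We denote it by $\psi_f(y)$, and write $\W$ for the set of pairs $(f,y)$ for which it exists.

\begin{lem}\label{lem:psi}
\begin{enumerate}[(i)]
\item The set $\W$ is nonempty and open in $\Sm\times\R^n$, and $\psi$ is continuous on it.
\item Let $f_s$ and $S$ be as in Lemma \ref{lem:def}, with $y\in D(f_s)$ for all $s$. If $\psi_{f_0}(y)=x\notin S$, then $\psi_{f_s}(y)=x$ for all $s$, and $\Z f_1-\Z f_0$ is affine near $y$.
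\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $N$ be a box around $f\in\Sm$, and let $V$ be a closed ball contained in $D(u)$ for all $u\in N$.
Suppose that $\W$ misses $N\times V$.
Lemma \ref{lem:def}, applied to $\Z u|_V$ modulo affine functions, shows that $\Z u-\Z f$ is affine on $V$ for $u\in N\cap\Sm_f$.
By density this holds for all $u\in N$, which is absurd because $\Z f+\e|\cdot|^2\in\Z(N)$ for small $\e$.
So $\W$ is dense in the nonempty open set $\{(f,y):y\in D(f)\}$.

Let $(f,y)\in\W$ and let $U$ be a closed ball around $\psi_f(y)$.
Its complement is negligible for all nearby pairs, so their active points lie in $U$.
By density and closedness, each nearby pair has one.

(ii) The set of $s$ with $\psi_{f_s}(y)=x$ is closed. Let $s$ belong to it, and let $U_1$ be a closed ball around $x$ disjoint from $S$.
Take open $N,V$ showing that the complement of $U_1$ is negligible for $(f_s,y)$.
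For $s'$ near $s$ we have $f_{s'}\in N$, so $\Z f_{s'}-\Z f_s$ is affine on $V$.

Suppose that a ball $U\subset\inte U_1$ around $x$ is negligible for $(f_{s'},y)$.
Let $u,v$ be near $f_s$ and agree outside $U$.
Lemma \ref{lem:glue} gives $u'$ near $f_{s'}$ with $u'=u$ on $U_1$. Let $v'$ be $v$ on $U_1$ and $u'$ elsewhere.
Then $\Z u-\Z u'$, $\Z u'-\Z v'$ and $\Z v'-\Z v$ are affine on a fixed neighborhood of $y$.
So $U$ is negligible for $(f_s,y)$, a contradiction.
Thus our set of $s$ is also open, and both claims follow.
\end{proof}

\begin{lem}\label{lem:jets}
\begin{enumerate}[(i)]
\item Let $N$ be a box, and let $V$ be a connected open set contained in $D(u)$ for all $u\in N$.
Let $f,f'\in N\cap\Sm$ satisfy $f[x_i]=f'[x_i]$ for $i=1,\dots,k$, and put $F=V\cap\psi_f^{-1}\{x_1,\dots,x_k\}$.
Then $\psi_{f'}=\psi_f$ on $F$, and $f'\in E(\Gamma)$ for every finite $\Gamma\subset\Nor\Z f|_F$.
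\item For $f\in\Sm$, the map $\psi_f$ is injective, and any two distinct elements of $\Nor\Z f$ over its domain form a strict pair. In particular, $\Z f$ is differentiable there.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), by Lemma \ref{lem:approx} and closedness, we may assume that $f'-f$ has compact support $S$ not containing any $x_i$.
By Lemma \ref{lem:psi}(ii), $\psi$ does not change on $F$ along the segment $f_s$ from $f$ to $f'$, and $\Z f'-\Z f$ is affine near each point of $F$.
This proves (i) for those $\Gamma$ that lie over a connected subset of $F$.

Suppose that $\Gamma$ satisfies the conclusion of (i) for all $f'$. Then
\begin{equation}\label{eq:count}
\text{distinct elements of $\Gamma$ form strict pairs, and }|\Gamma|\le k+1.
\end{equation}
Indeed, take cut-offs $\chi_i$ with disjoint supports that equal $1$ near $x_i$.
Consider the $k(n+1)$-dimensional family $f+\sum\chi_i\tau_i$, where the $\tau_i$ are small affine functions.
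By Brouwer's theorem, every sufficiently close family in $\Sm$ contains some $f'$ with $f'[x_i]=f[x_i]$ for all $i$.
So Lemma \ref{lem:avoid} gives \eqref{eq:count}.

Taking $k=1$ and $|\Gamma|=3$, we see that no fiber of any $\psi_f$ contains a nondegenerate continuum.
Now let $\Gamma$ be arbitrary in (i), and let $s\in[0,1]$ and $x\in S$.
The set $\psi_{f_s}^{-1}(x)$ misses $F$ and does not separate $V$.
So the base points of $\Gamma$ lie in a continuum $C\subset V\setminus\psi_{f_s}^{-1}(x)$.
By compactness, if $u,v$ are near $f_s$ and agree outside a small neighborhood of $x$, then $\Z u-\Z v$ is a single affine function near $C$.
Lemma \ref{lem:def}, applied to the indicator of $E(\Gamma)$, completes the proof of (i).

Therefore \eqref{eq:count} always holds. This gives the statement on strict pairs.
With $k=1,2$ it also shows that each fiber of $\psi_f$ has at most two points, and that at most one fiber has two.
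So $\psi_f$ is locally injective, hence open.
But then one double fiber would produce infinitely many. Thus $\psi_f$ is injective.
\end{proof}

\subsection{Construction of the contact map}
Fix $(f,y_0)\in\W$ for the rest of this section.

\begin{lem}\label{lem:Phi}
There are an open ball $V$ around $y_0$, a box $N$ around $f$, a compact set $U$, an open set $\Omega$ of contact elements, a continuous map $\Phi:\Omega\to\R^{2n+1}$, and affine functions $a(u)$ depending continuously on $u\in N$, such that the following holds for $u\in N$. Here
\[
\hat\Z u=\Z u-a(u),\qquad L(u)=\{\xi\in\Omega\cap\Nor u:\Phi\xi\text{ lies over }V\}.
\]
\begin{enumerate}[(i)]
\item $L(u)\subset\Nor u|_U\subset\Omega$ and $\Phi(L(u))=\Nor\hat\Z u|_V$.
\item If $u\in\Sm$ and $y\in V$, then $u[\psi_u(y)]$ is the only preimage of $(\hat\Z u)[y]$ in $L(u)$.
\item $\Phi$ maps strict pairs in $L(u)$ to strict pairs.
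\end{enumerate}
\end{lem}
\begin{proof}
Take open balls $V,V'$ around $y_0$ with $\overline V\subset V'$ and $\overline{V'}\subset\dom\psi_f$.
Choose $y_*\in V'\setminus\overline V$, put $x_*=\psi_f(y_*)$, and let $U$ be a compact neighborhood of $\psi_f(\overline V)$ in $\psi_f(V')\setminus\{x_*\}$.
Take a box $N'$ around $f$ such that $\overline{V'}\subset D(u)$ for $u\in N'$, and such that $\overline{V'}\subset\dom\psi_u$ and $\psi_u(\overline V)\subset U$ for $u\in N'\cap\Sm$.
Let $N_*=\{u\in N'\cap\Sm:u[x_*]=f[x_*]\}$.
For $u\in N_*$, let $\ell_u$ be the tangent affine function of $\Z u$ at $y_*$. Define
\[
\Phi\big(u[\psi_u(y)]\big)=(\Z u-\ell_u)[y],\qquad u\in N_*,\ y\in V'\setminus\{y_*\},
\]
and let $\Omega$ be the set of all these arguments. By Lemma \ref{lem:jets}, $\Phi$ is well defined.

Let $\chi$ be a cut-off that is $1$ near $\psi_u(y)$ and $0$ near $x_*$.
Each $\xi$ near $u[\psi_u(y)]$ lies in $\Nor(u+\chi\tau)$ for a small affine $\tau$ depending continuously on $\xi$.
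Since $\psi_u$ has degree $\pm1$ at $y$, the base point of $\xi$ is the image under $\psi_{u+\chi\tau}$ of a point near $y$.
Hence $\Omega$ is open, and $\Phi$ is continuous by (E1) and (E2).

Lemma \ref{lem:jets} also shows that
\begin{equation}\label{eq:base}
\text{if $u\in N'\cap\Sm$, $u[x]\in\Omega$ and $\Phi(u[x])$ lies over $y$, then $\psi_u(y)=x$.}
\end{equation}
So $L(u)$ lies over $U$ for $u\in N'\cap\Sm$, and by (E2) for all $u\in N'$.
As $\Nor f|_U$ is a compact subset of $\Omega$, we have $\Nor u|_U\subset\Omega$ for $u$ in a small box $N\subset N'$.

If $N$ is small enough, then for $u\in N$ Lemma \ref{lem:glue}(ii) gives $\tilde u$ near $f$ that equals $u$ near $U$ and $f$ near $x_*$.
The complement of $U$ is negligible at every point of $\overline V$, so $\Z\tilde u-\Z u$ is affine on $V$.
Correcting $R_\e\tilde u$ near $x_*$ by a cut-off times a small affine function, we get $u_k\in N_*$ with $u_k\to\tilde u$.
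We may assume that $\ell_{u_k}$ converges.
By \eqref{eq:base} and the definition of $\Phi$, we have $\Phi(L(u_k))=\Nor(\Z u_k-\ell_{u_k})|_V$.
Passing to the limit by (E2) and the compactness of $U$, we get (i) with an affine function $a(u)$, which (i) determines uniquely.
The same passage to the limit shows that $a$ is continuous. Statement (ii) follows from (i) and \eqref{eq:base}.

For (iii), let the pair have base points $x,x'$ and supporting functions $\ell,\ell'$.
For $0<\e\ll\delta\ll1$, a regularized maximum $v$ of
\[
R_\e u-\delta,\qquad\ell+\e|\cdot-x|^2,\qquad\ell'+\e|\cdot-x'|^2
\]
lies in $N\cap\Sm$, and $L(v)$ contains the pair. Now use (ii) and Lemma \ref{lem:jets}(ii).
\end{proof}

\begin{lem}\label{lem:lift}
Let $u_0\in N\cap\Sm$. For all but at most $n+1$ points $y_1\in V$, there are an open ball $V_1\subset V$ around $y_1$ and a box $N_1\subset N$ around $u_0$ such that, for $u\in N_1$, each element of $\Nor\hat\Z u|_{V_1}$ has exactly one preimage in $L(u)$.
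\end{lem}
\begin{proof}
Suppose that $\xi\ne\xi'$ in $L(u)$ have the same image $\eta$.
Approximate them by $\xi_k,\xi_k'\in L(v_k)$, where $v_k\in\Sm$ and $v_k\to u$.
By (E3), $\Phi\xi_k$ and $\Phi\xi'_k$ are joined in $\Nor\hat\Z v_k$ by arcs shrinking to $\eta$.
These arcs lift to $L(v_k)$ by Lemma \ref{lem:Phi}(ii).
A Hausdorff limit of the lifts is a nondegenerate continuum in $L(u)$ on which $\Phi$ is constant.
If $u\to u_0$ and the base point of $\eta$ tends to $y\in V$, then this continuum shrinks to $u_0[\psi_{u_0}(y)]$.

Assume that the claim fails at $k=n+2$ points $y_i$.
Take cut-offs $\chi_i$ with disjoint supports that equal $1$ near $x_i=\psi_{u_0}(y_i)$.
Take a cube $Q$ around $0$ in the space of affine functions, such that $f_\tau=u_0+\sum\chi_i\tau_i\in N\cap\Sm$ for all $\tau_i\in Q$.
For $v\in\Sm$ and a contact element $\xi$, let $e(v,\xi)$ be the affine function with $\xi\in\Nor(v+e(v,\xi))$.
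By the first paragraph, there are nondegenerate continua $C_i$, as close to $u_0[x_i]$ as we like, with $\Phi(C_i)=\{\eta_i\}$.
We may assume that the $\eta_i$ are distinct, and that for $\xi$ near $C_i$
\[
e(u_0,\xi)\in\inte Q,\qquad e(f_\tau,\xi)=e(u_0,\xi)-\tau_i.
\]
The map $e(u_0,\cdot)$ is not constant on $C_i$, because $\Phi$ is injective on each $L(f_\tau)$.
So some section $Q_i$ of $Q$, parallel to a facet, strictly separates its values at two points $\xi_i,\xi_i'\in C_i$.

Restrict $\tau$ to $\prod Q_i$, and let $u_\tau$ be a family in $\Sm$ close to $f_\tau$.
Let $\gamma_i$ be paths from $\xi_i$ to $\xi_i'$ that stay close to $C_i$.
By the Poincar\'e--Miranda theorem, the map $(\tau,s)\mapsto\big(e(u_\tau,\gamma_i(s_i))\big)_{i}$ has a zero on $\prod Q_i\times[0,1]^k$.
Letting the paths approach the $C_i$, we find $\tau$ such that $\Nor u_\tau$ meets every $C_i$.
Hence $u_\tau\in E(\{\eta_1,\dots,\eta_k\})$.
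This contradicts Lemma \ref{lem:avoid}, since $(k-1)(n+1)>kn$.
\end{proof}

\subsection{The contact map is projective}
A projective transformation of the $(x,t)$-space acts on points and hyperplanes, and hence on contact elements.
A \emph{projective contact map} is such a map, possibly preceded by the Legendre map.
These are the maps induced by collineations and correlations.

\begin{lem}\label{lem:proj}
If $u_0$ and $y_1$ are as in Lemma \ref{lem:lift}, then $\Phi$ agrees with a projective contact map near $u_0[\psi_{u_0}(y_1)]$.
\end{lem}
\begin{proof}
For $u\in N_1$ and $\eta\in\Nor\hat\Z u|_{V_1}$, denote the preimage of $\eta$ in $L(u)$ by $(x_\eta,t_\eta,p_\eta)$ and call it the lift.
By uniqueness and compactness, it is continuous in $(u,\eta)$.
We write elements of $\Nor\hat\Z u$ as $(y,q)$, omitting the value.

\step{i} \emph{Let $q,q'$ both be subgradients of $\hat\Z u$ at both points $y,y'\in V_1$.
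Let $\eta=(y,q)$, $\eta'=(y',q')$ and $\zeta\in[y,y']\times\{q,q'\}$. Then $x_\zeta\in[x_\eta,x_{\eta'}]$ and $p_\zeta\in[p_\eta,p_{\eta'}]$.}

Let $d=\dist(\cdot,[x_\eta,x_{\eta'}])^2$ and $u_\e=u+\e d$.
The lifts of $\eta,\eta'$ lie in $L(u_\e)$, so $\Nor\hat\Z u_\e$ contains $\eta,\eta'$, and therefore $\zeta$.
Off the segment $d$ is positive, and its tangent functions there are negative on the segment.
So each element of $\Nor u_\e$ that does not lie over the segment forms a strict pair with the lift of $\eta$.
Since $\zeta,\eta$ is not a strict pair, Lemma \ref{lem:Phi}(iii) shows that the lift of $\zeta$ to $L(u_\e)$ lies over the segment. Now let $\e\to0$.
For the slopes, argue dually with $(u^*+\e\dist(\cdot,[p_\eta,p_{\eta'}])^2)^*$.

\step{ii}
Suppose in addition that $y\ne y'$ and $q\ne q'$. Number the corners $(y,q)$, $(y',q)$, $(y',q')$, $(y,q')$ by $1,2,3,4$.
Step i, applied to both diagonals, gives
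\[
\{x_1,x_3\}=\{x_2,x_4\},\qquad\{p_1,p_3\}=\{p_2,p_4\}.
\]
The four lifts are distinct. Hence either
\begin{equation}\label{eq:rect}
p_1=p_2\ne p_3=p_4\quad\text{and}\quad x_1=x_4\ne x_2=x_3,
\end{equation}
or the same holds with $x$ and $p$ exchanged.

It follows that the lifts of any two elements $(y,q),(y',q)$ with a common slope have the same $x$ or the same $p$.
Indeed, take $b\ne o$ orthogonal to $y'-y$, apply the above to $\Z^{-1}(\Z u+\e|b\cdot(\,\cdot-y)|)$, and let $\e\to0$.

\step{iii}
Suppose that $g=\hat\Z u$ is, on $V_1$, the maximum of finitely many affine functions in general position.
Call their $n$-dimensional regions \emph{cells}.
On a cell $G$ with slope $q$, consider the lifts of $(y,q)$ for $y\in G\cap V_1$.
Any two of them share $x$ or $p$, so one of $x,p$ is constant and the other is injective.
By \eqref{eq:rect}, the same alternative holds for two cells with a common $(n-1)$-face meeting $V_1$, and hence for all cells meeting $V_1$.

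Assume that $p$ is constant on cells. The other case follows by applying the Legendre map to the lifts.
By \eqref{eq:rect}, the maps $y\mapsto x$ of adjacent cells agree on their common face.
By Step i and Lemma \ref{lem:ft}, $y\mapsto x$ is projective on each $G\cap V_1$, and $t$ is an affine function of $x$ there.
Let $E_G\subset\R^{n+2}$ be the hyperplane spanned by the vectors $(y,g(y),1)$, $y\in G\cap V_1$.
We obtain an injective linear map $\Lambda_G:E_G\to\R^{n+2}$ with
\begin{equation}\label{eq:lin}
\Lambda_G(y,g(y),1)\in\R\,(x,t,1).
\end{equation}

At a vertex in $V_1$ exactly $n+1$ cells meet, any two of them in an $(n-1)$-face.
Their spaces $E_G$ are coordinate hyperplanes of a suitable basis, and they have a common line.
Normalize the $\Lambda_G$ to agree on this line.
Any two are proportional, hence equal, on the intersection of their domains.
So they extend to one linear map of $\R^{n+2}$.
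The two ends of an edge share $n\ge2$ cells. Two of the corresponding spaces $E_G$ intersect nontrivially and span $\R^{n+2}$, so the linear maps at the two ends are proportional.

Now let $u\in N_1\cap\Sm$, and let $V_2$ be a smaller ball around $y_1$.
Approximate $\Z u$ as in Step ii of the proof of Theorem \ref{thm:loc}, with the affine functions perturbed into general position.
Since $\Z u$ is strictly convex on $V_1$, the cells that meet $V_2$ are eventually polytopes contained in $V_1$.
So one linear map of norm one satisfies \eqref{eq:lin} over all of $V_2$.
A subsequence has a limit $\Lambda\ne0$ such that
\[
\Lambda(y,\hat\Z u(y),1)\in\R\,(x,u(x),1)\quad\text{for all }y\in V_2,\ x=\psi_u(y),
\]
or the same with $(p,u^*(p),1)$, $p=\nabla u(x)$, on the right.
Each open piece of either graph spans $\R^{n+2}$. So $\Lambda$ is nonzero on an open piece of the first graph, and is therefore onto.
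Both graphs are $C^1$.
Thus there is a projective contact map $T_u$ that agrees with $\Phi$ at $u[x]$ for all $x\in\psi_u(V_2)$.

\step{iv}
Take a ball $U_0$ around $x_0=\psi_{u_0}(y_1)$ that lies in $\psi_u(V_2)$ for all $u\in\Sm$ near $u_0$.
Perturb $u_0$ in a closed ball $U_1\subset U_0\setminus\{x_0\}$ to a function $u_1\in\Sm$ whose graph over $U_1$ lies in no quadric.

A projective contact map is determined by its values on $\Nor u_1|_{U_1}$.
Indeed, a collineation fixing these elements is the identity, as the points form a connected spanning set of eigenvectors.
Suppose that a correlation with matrix $C$ fixes them.
Then $P^tCP=0$ for all $P=(x,u_1(x),1)$ with $x\in U_1$, so $C$ is skew.
But by strict convexity $P^tCP'$ has one and the same nonzero sign for all such $P\ne P'$, a contradiction.

Hence $T_u=T_{u_1}$ for all $u\in\Sm$ near $u_1$ that equal $u_1$ on $U_1$.
The contact elements of these functions fill a neighborhood of $u_0[x_0]$.
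\end{proof}

A \emph{shear} is a map $(y,t)\mapsto(y,t+\ell(y))$ with $\ell$ affine.

\begin{thm}\label{thm:model}
For each $(f,y_0)\in\W$, there are a projective contact map $T$ and affine functions $a(u)$ such that
\[
T\big(u[\psi_u(y)]\big)=(\Z u-a(u))[y]
\]
for all $(u,y)\in\W$ near $(f,y_0)$. The map $T$ is unique up to composition with a shear.
\end{thm}
\begin{proof}
For each $u\in N\cap\Sm$ and all but finitely many $y\in V$, Lemma \ref{lem:proj} gives a projective contact map that agrees with $\Phi$ near $u[\psi_u(y)]$.
It is locally constant in $(u,y)$.
Since $N\cap\Sm$ is convex and finite sets do not separate $V$, it is a single map $T$.
The formula extends to all $y\in V$ by continuity.

If $T'$ is another such map, then $T'T^{-1}$ preserves base points on an open set of contact elements.
So it is a collineation of the form $(y,t)\mapsto(y,\lambda t+\ell(y))$.
Then $(\lambda-1)\Z f$ is affine near $y_0$, and $\lambda=1$.
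\end{proof}

We call $T$, taken modulo shears, the \emph{model} at $(f,y_0)$. It is locally constant on $\W$.

\section{Main results and generalizations}\label{s6}
The following theorem covers all pairs $X,Y$ of our three spaces.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $\Z:X\to Y$ be a valuation and a homeomorphism.
Then there are $c>0$ and an affine bijection $\phi$ such that, for every $u\in X$, the function $\Z u$ is the sum of $c\,u^\sharp\circ\phi$ and an affine function.
Here either $u^\sharp=u$ for all $u$, or $u^\sharp=u^*$ for all $u$.
\end{thm}
\begin{proof}
Fix $(f,y_0)\in\W$ with model $T$.

\step{i}
For $y\in\R^n$, let $O_y=\{u\in X:y\in D(u)\}$.
This set is open, dense and path connected, because its image under $\Z$ is.
Any two functions in $O_y\cap\Sm_f$ are joined by a polygonal path in this set.
To see this, apply $R_\e$ to obtain a path of finite functions in $O_y$, cover it by a chain of boxes in $O_y$, and use the density of $\Sm_f$.

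Consider a segment $f_s$ in $O_y\cap\Sm_f$, with $S$ as in Lemma \ref{lem:def}.
The set of $s$ with $(f_s,y)\in\W$ is open.
If one of the active points lies outside $S$, this set is $[0,1]$ by Lemma \ref{lem:psi}(ii). Otherwise it is closed, as $S$ is compact.
Consequently, if $(u,y)$ lies in $\W$ and has model $T$ for one $u\in O_y\cap\Sm_f$, then this is true for all such $u$.
Let $G$ be the set of these $y$. It is open and contains $y_0$.

\step{ii}
Let $T_0$ be the projective transformation in $T$. Put $u^\sharp=u^*$ if $T$ involves the Legendre map, and $u^\sharp=u$ otherwise.
For $y\in G$, the preimage under $T_0$ of the vertical line over $y$ meets the graph of $u^\sharp$ for a dense set of $u$.
It is therefore vertical, since any other line misses the graphs of all functions near $|x|^2+C$ when $C$ is large.
So $T_0$ fixes the vertical point at infinity. Hence, for $y\in G$ and $u\in O_y\cap\Sm_f$,
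\begin{equation}\label{eq:persp}
\Z u-c\cdot u^\sharp\circ\phi\ \text{ is affine near }y.
\end{equation}
Here $c$ is an affine function and $\phi$ is a projective transformation with denominator $c$.
Moreover, $\psi_u(y)$ equals $\phi(y)$ if $u^\sharp=u$, and $\nabla u^*(\phi(y))$ otherwise.
Convexity of $\Z u$ gives $c>0$ on $G$.

The formula for $\psi_u$ is continuous on $\{c>0\}$.
Since active triples form a closed set and the model is locally constant, $G$ is relatively closed in $\{c>0\}$. Thus $G=\{c>0\}$.
Suppose that $c(y)=0$ for some $y$, and take $u\in O_y\cap\Sm_f$.
The function in \eqref{eq:persp} is affine on the convex set $G\cap D(u)$.
But $c\cdot u^\sharp\circ\phi$ tends to $\infty$ at $y$, because $u^\sharp$ is super-coercive. This is a contradiction.
So $c$ is constant and $\phi$ is affine.

\step{iii}
By (E4), we may compose $\Z$ with the inverse of $u\mapsto c\,u^\sharp\circ\phi$, changing $X$ if necessary.
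Then $\Z u-u$ is affine on $D(u)$ for a dense set of finite $u$, and by (E1) for all finite $u$.
The space $X$ is a Baire space, since $\convf$ is completely metrizable, homeomorphic to $\convs$ and dense in $\cvx$.
So the functions $u$ for which $u$ and $\Z u$ are both finite are dense.

Thus every $u$ is a limit of finite $u_k$ with $\Z u_k=u_k+a_k\to\Z u$, where the $a_k$ are affine.
If $u$ or $\Z u$ is finite, then (E1) and (E2) show that the $a_k$ are bounded. So $\Z u=u+a$ with $a$ affine.

Next suppose that $D(u)\ne\emptyset$. Take the finite functions $u_k=\inf_z\,(u(z)+k|\cdot-z|^2)$, so that again $u_k+a_k\to\Z u$.
If $D(u)$ meets $\inte\dom u$, the $a_k$ are bounded and we are done.
Otherwise $D(u)$ contains a ball outside the closure of $\dom u$.
On this ball $(u_k+a_k)/k\to0$ and $u_k/k\to\dist(\cdot,\dom u)^2$.
So the squared distance is affine there, which is false.
The same argument for $\Z^{-1}$ settles the case $\inte\dom u\ne\emptyset$.

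Finally, we use induction on the codimension of $\dom u$.
Let $e$ be a vector not parallel to the affine hull of $\dom u$.
For a compact interval $I$, set $w_I(x+te)=u(x)$ for $x\in\dom u$ and $t\in I$, and $w_I=\infty$ elsewhere.
The functions $w_{[-1,0]}$ and $w_{[0,1]}$ have maximum $u$ and minimum $w_{[-1,1]}$.
By induction and the valuation property, $\Z u=u+a$ on $\dom u$ for some affine $a$.
Since $\Z u=\lim_{\e\to0}\Z w_{[0,\e]}$, its domain lies in the closure of $\dom u$.
So the lower semi-continuous convex functions $\Z u$ and $u+a$ agree on the common relative interior of their domains, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sc} and \ref{thm:all}]
Theorem \ref{thm:all} is the case $X=Y=\cvx$.
In Theorem \ref{thm:sc}, the case $u^\sharp=u$ is impossible because $\Z u$ is finite.
By (E4), $\Z$ is a valuation if and only if $a$ is.
\end{proof}

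For $X=Y=\convf$ the case $u^\sharp=u^*$ is impossible, so Theorem \ref{thm:main} also characterizes the identity transform on finite convex functions.

\section{Valuations on convex bodies}\label{s7}
\begin{proof}[Proof of Theorem \ref{thm:body}]
Write the dimension as $n+1$ with $n\ge2$, and let $X=Y$ be $\MK^{n+1}$ or $\MK^{n+1}_{(o)}$.
Identify a body with its support function on $S^n$.
By (E4), the minimum of two support functions is convex exactly when the union of the bodies is convex.
So $Z$ is a valuation on support functions.

\step{i}
We first transfer \S\ref{s3}--\S\ref{s5} to the sphere.
A \emph{chart} is a tangent hyperplane of $S^n$.
Support functions restrict to finite convex functions on a chart, and linear functions restrict to affine ones.
Contact elements correspond to support elements, that is, to pairs of a point of the body and a supporting hyperplane through it.
Both the valuation identity and convexity can be checked in charts. We use the following dictionary.
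\begin{enumerate}[(a)]
\item ``Affine function'' means linear function, $D(u)=S^n$, and boxes are open Hausdorff balls contained in $X$. The class $\Sm$ consists of the smooth members of $X$ with positive definite Hessian in all charts, and $\Sm_f=\Sm$. The operator $R_\e$ is a smooth average over rotations near the identity, followed by adding a ball of radius $\e$.
\item Shells lie in a chart, and the outer side includes the rest of the sphere. Subtracting a constant in a chart is a translation of the body. The functions $u^E$, and the finite maxima of affine functions that we used, are support functions of compact convex sets. Only the first paragraph of the proof of Lemma \ref{lem:approx} is needed.
\item In Lemma \ref{lem:jets} take $V=S^n$. In Lemma \ref{lem:Phi} take $V'$ so small that $V'$ and $\psi_f(V')$ each lie in a chart. In part (iii) of its proof, replace the two paraboloids by small balls with the given support elements, and $R_\e u-\delta$ by $R_\e$ of a copy of the body shrunk slightly towards an interior point.
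\item In Step i of Lemma \ref{lem:proj}, replace $d$ by the support function $d^{B}$, where $B$ is a ball containing $U$ in its interior. For the dual argument, choose coordinates $(p,z)$ with $u(x)=\max_K(p\cdot x-z)$, and use the body
\[
K\cap\{z\ge u^*(p)+\e\dist(p,[p_\eta,p_{\eta'}])^2\}.
\]
If $N$ is small, the slopes of $u$ over $U$ lie in the interior of the projection of $K$ to the $p$-space. So both new bodies tend to $K$, and for small $\e$ they have the same contact elements over $U$ as the functions they replace.
\end{enumerate}
With this dictionary the proofs are unchanged, and Theorem \ref{thm:model} holds.
A model is now a collineation or correlation of the projective closure of $\R^{n+1}$, acting on support elements, and shears are translations.

\step{ii}
The proof of Lemma \ref{lem:psi}(i) shows that $\W$ is dense, and it is closed because $S^n$ is compact.
So $\W=\Sm\times S^n$ is connected, and there is a single model $T$.
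For $K\in\Sm$, the continuous injection $\psi_K:S^n\to S^n$ is onto.
Hence $T$ maps the support elements of $K$ onto those of a translate of $ZK$.

Suppose that $T$ is a collineation.
Every point other than $o$ is a boundary point of some $K\in\Sm$, and so has a finite image. Thus $T$ is affine.

Suppose that $T$ is a correlation.
The hyperplanes that it sends to points at infinity are those through some projective point $Q$.
No supporting hyperplane of any $K\in\Sm$ contains $Q$, so $Q$ is an interior point of every $K\in\Sm$.
This forces $X=\MK_{(o)}^{n+1}$ and $Q=o$. Thus $T$ is polarity followed by an affine map.

This proves the theorem on $\Sm$. The general case follows by density and continuity.
\end{proof}

\end{document}
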